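# Surface relief and the phonon notches in the *a-b*-plane optical conductivity of high-$T_c$ superconductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $c$-axis longitudinal optic ($LO_c$) phonons of a layered metal produce notches in its apparent $a$-$b$-plane conductivity when the $a$-$b$ face is not flat, even at normal incidence and without miscut. The effect is obtained to all orders in the phonon strength, for any relief of gentle slope and any metallic in-plane conductivity. The weak-coupling limit is Kostur's Fano formula, whose bulk vertex is forbidden by symmetry, with a coupling constant now fixed by the mean square slope. For a phonon of frequency $\Omega$ and width $\gamma$, the size of the notch crosses over from $\Omega/\gamma$ to $(\Omega/\gamma)^{1/2}$ and then saturates. For shallow relief its relative size obeys the sharp bound $2h_0/|\delta|$, where $h_0$ is the groove depth and $\delta$ the skin depth. The condition $\Omega\tau<1$ on the carrier lifetime becomes $\Omega\tau<1+\sqrt2$ in the square-root regime and disappears for saturated ridges. The same relief on an $a$-$c$ face gives no notch.

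PACS numbers: 74.25.Gz, 78.20.Ci, 63.20.Kr, 68.35.Ct

---

Reedyk and Timusk [1] found that minima in the $a$-$b$-plane conductivity of many cuprates coincide with the $LO_c$ phonons. The minima appear when light falls on an $a$-$b$ face (${\bf q}\parallel c$). They are missing when light of the same polarization falls on a face containing the $c$-axis (${\bf q}\perp c$). Kostur [2] attributed them to a Fano process [3] in which an in-plane particle-hole pair turns into an $LO_c$ phonon, and obtained a relative size proportional to $\lambda_{ph}\Omega/\gamma$. Van der Marel, Kim and Feenstra [4] ascribed the features to $p$-polarized light at oblique incidence. Later work treated the admixture of the $c$-axis response through a uniform miscut [5–7] or misoriented domains [8].

These accounts leave a gap. The coupling $\lambda_{ph}$ of Ref. [2] rests on an assumed form of the interlayer interaction. That calculation is of lowest order, is limited to the normal state, and gives a notch only if the renormalized scattering rate exceeds $\Omega$. The leakage mechanisms of Refs. [4–8] vanish for a correctly cut single crystal at normal incidence. Poor polishing has been named as a possible source of leakage [6], but I know of no calculation of it. Related work concerns rough isotropic metals [9,10] and $c$-axis currents in anisotropic spheres and cylinders [11].

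Here the notch is derived for an $a$-$b$ face with arbitrary relief and no miscut. The relief cuts the top layers, so their current has to cross to other layers along $c$. That crossing is blocked where $\epsilon_c$ is small, which is at the $LO_c$ frequencies. The main results are the all-orders expression (8), the bound (12), the spectral representation (15), the closed line shape (16) and the notch criterion (17).

It is useful to see first why the bulk process cannot be the cause. Every tetragonal or centrosymmetric orthorhombic crystal has a twofold rotation or screw axis along $c$. For ${\bf q}\parallel c$ this operation reverses the current $J_x({\bf q})$ and preserves the $LO_c$ coordinate. A screw translation adds only a common phase, which cancels in their mixed response function. That function is therefore equal to its own negative, and it vanishes for all interactions that respect the symmetry. In the model of Ref. [2], the assumed peak of the interlayer kernel at ${\bf k}'={\bf k}$ is cancelled by an equal peak at ${\bf k}'=-{\bf k}$. This standard selection rule is lifted by surface relief.

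Let the crystal fill $z>h({\bf r})$, with $z\parallel c$ and ${\bf r}=(x,y)$. The relief $h$ has bounded slope and lateral scale $L$, and is periodic with an arbitrary unit cell. Angular brackets denote the average over ${\bf r}$, and $\langle h\rangle=0$. The deepest groove lies $h_0=\max h$ below the mean plane, and the full height is $H=\max h-\min h$. Light arrives along $z$ with ${\bf E}\parallel x$ and time dependence $e^{-i\omega t}$, and $k_0=\omega/c$.

The medium is described by local functions $\epsilon_{ab}=4\pi i\sigma/\omega$ and $\epsilon_c$, which include all scattering processes. Write

$$
\sigma=|\sigma|e^{i\varphi},\qquad \delta^2=-\frac1{k_0^2\epsilon_{ab}},\qquad u=-\frac1{k_0^2\epsilon_c},\qquad \eta=\frac{u}{\delta^2}=\frac{\epsilon_{ab}}{\epsilon_c},
\tag{1}
$$

with ${\rm Re}\,\delta>0$. For a metal $0\le\varphi\le\pi/2$, and $\alpha\equiv\arg\delta^2=\pi/2-\varphi$. Passivity gives $0\le\theta\equiv\arg u\le\pi$; the lossless endpoint $\theta=\pi$ is excluded. Near an isolated phonon

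$$
\frac1{\epsilon_c}=\frac1{\epsilon_b}+S\,D(\omega),\qquad D(\omega)=\frac{\Omega^2}{\omega^2-\Omega^2+i\gamma\omega},
\tag{2}
$$

where $\epsilon_b$ is the background and $S=1/\epsilon_\infty-1/\epsilon_0$ for a single mode. The *line center* is the frequency near $\Omega$ at which ${\rm Re}\,\epsilon_c=0$. There $\theta=\pi/2$ and $\arg\eta=\varphi$, and for a sharp phonon $|\eta|\simeq|\epsilon_{ab}|S\Omega/\gamma$.

Maxwell's equations in the crystal read

$$
{\bf E}=-ik_0\Lambda\,{\rm curl}\,{\bf B},\qquad {\bf B}+{\rm curl}(\Lambda\,{\rm curl}\,{\bf B})=0,\qquad \Lambda={\rm diag}(\delta^2,\delta^2,u).
$$

They are taken to leading order in $s=k_0|\delta|=|\epsilon_{ab}|^{-1/2}$, at fixed $H/|\delta|$, $k_0L$ and $\epsilon_c$. The slopes are then $O(s)$, but their product with $\eta^{1/2}$ is $O(1)$ and is kept to all orders.

In this limit ${\rm div}\,{\bf B}=0$ gives $B_z=O(s)$. With ${\bf b}=(B_x,B_y)$ and $\nabla$ the in-plane gradient, $\nabla B_z$ is smaller than $\partial_z{\bf b}$ by $s^2$ and drops out of the current. The height of the surface and the tangential electric field on it are both $O(s)$. The vacuum field is therefore that of a flat perfect mirror up to $O(s)$, as in the Leontovich approximation [10]. Normalizing it to $\hat{\bf y}$, one has

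$$
{\bf b}-\delta^2\partial_z^2{\bf b}-u\,\hat{\bf z}\times\nabla\,{\rm rot}\,{\bf b}=0\quad(z>h),\qquad {\bf b}=\hat{\bf y}\quad(z\le h),
\tag{3}
$$

where ${\rm rot}\,{\bf b}=\partial_xb_y-\partial_yb_x$ is proportional to the $c$-axis current.

Short-wavelength harmonics react back on the vacuum field in relative order $k_0^2|\delta u^{1/2}|=|\epsilon_{ab}\epsilon_c|^{-1/2}$. This quantity is assumed small throughout, also for "very sharp" phonons. Periods that resonate with a grazing or surface wave (Wood anomalies) are excluded.

Averaging Faraday's law over ${\bf r}$ gives $\partial_z\langle E_x\rangle=ik_0\langle b_y\rangle$. The surface impedance, referred to the mean plane, is thus $-ik_0\ell$, and the reflectance $R$ follows:

$$
\ell=[\![b_y]\!],\qquad 1-R=4k_0\,{\rm Im}\,\ell,\qquad [\![F]\!]\equiv\Big\langle\int_h^\infty F\,dz\Big\rangle .
\tag{4}
$$

Diffuse and cross-polarized intensities are $O(s^2)$. A flat face has $\ell=\delta$. Data analyzed as if the face were flat therefore give the conductivity $\sigma+\Delta\sigma$, with

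$$
\frac{\Delta\sigma}{\sigma}=\Big(1+\frac d\delta\Big)^{-2}-1\simeq-\frac{2d}{\delta},\qquad d\equiv\ell-\delta .
\tag{5}
$$

Another reference plane would add a real constant to $d$, changing neither $R$ nor the resonant variation of $d$.

The dependence on the direction of ${\bf q}$ can now be explained. Let the crystal fill $y>g(x,z)$, with the same kind of relief and again ${\bf E}\parallel x$. The incident magnetic field is along $z$. The $z$-component of the field equation is

$$
B_z=\delta^2(\partial_x^2+\partial_y^2+\partial_z^2)B_z,
$$

which does not contain $\epsilon_c$. At $s=0$ the face is a perfect mirror for this polarization, so $B_z=e^{-(y-g)/\delta}$ to leading order, and its flux gives $\ell=\delta$. The $c$-polarized wave is excited only at order $s$, and its decay constant $(k_x^2-k_0^2\epsilon_c)^{1/2}$ has no pole at $\epsilon_c=0$. If $g$ depends on $x$ alone or on $z$ alone, $E_z$ vanishes identically and $\epsilon_c$ drops out of the full Maxwell problem.

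Physically, every layer that ends on such a face stays connected to the bulk. Hence $\Delta\sigma$ in Eq. (5) is the measured difference $\sigma({\bf q}\parallel c)-\sigma({\bf q}\perp c)$. As in Ref. [2], a notch means $\Delta\sigma_1\equiv{\rm Re}\,\Delta\sigma<0$ at the line center.

To solve Eq. (3), introduce the symmetric bilinear form

$$
{\cal B}({\bf w},{\bf v})=[\![\,{\bf w}\cdot{\bf v}+\delta^2\,\partial_z{\bf w}\cdot\partial_z{\bf v}+u\,{\rm rot}\,{\bf w}\;{\rm rot}\,{\bf v}\,]\!]
\tag{6}
$$

on periodic fields that vanish for $z\le h$ and have ${\bf w}$, $\partial_z{\bf w}$ and ${\rm rot}\,{\bf w}$ square integrable. Write ${\bf b}={\bf b}_*-{\bf w}$, where ${\bf b}_*=\hat{\bf y}$ for $z<h_0$ and ${\bf b}_*=\hat{\bf y}e^{-(z-h_0)/\delta}$ for $z>h_0$. Equation (3) says that ${\cal B}({\bf w},{\bf v})={\cal B}({\bf b}_*,{\bf v})\equiv f({\bf v})$ for all ${\bf v}$. Integration by parts gives

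$$
f({\bf v})=\Big\langle\int_h^{h_0}v_y\,dz\Big\rangle+\delta\langle v_y(h_0)\rangle
=\delta\Big\langle\int_h^{h_0}p\,\partial_zv_y\,dz\Big\rangle,\qquad p=1+\frac{h_0-z}{\delta}.
\tag{7}
$$

The coefficients $1$, $\delta^2$ and $u$ lie in a sector narrower than $\pi$. After multiplication by a suitable phase, ${\cal B}({\bf w},\bar{\bf w})$ therefore has a positive definite real part, and ${\bf w}$ exists and is unique by the Lax–Milgram lemma.

For $z>h_0$ the average $\langle w_y\rangle$ decays as $e^{-z/\delta}$, so $[\![w_y]\!]=f({\bf w})$. Since $[\![b_{*y}]\!]=h_0+\delta$,

$$
d=h_0-f({\bf w}),\qquad {\cal B}({\bf w},{\bf v})=f({\bf v})\ \ \text{for all }{\bf v}.
\tag{8}
$$

This contains all orders in the phonon propagator and in the relief.

Consider weak coupling first. At $u=0$ the solution is ${\bf b}_0=\hat{\bf y}e^{-(z-h)/\delta}$, with $d=0$. Let ${\bf w}_0={\bf b}_*-{\bf b}_0$. Subtracting the equation for ${\bf w}_0$, tested with ${\bf w}$, from the equation for ${\bf w}$, tested with ${\bf w}_0$, gives the identity $d=u[\![{\rm rot}\,{\bf b}\ {\rm rot}\,{\bf b}_0]\!]$. To first order in $u$,

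$$
d=\frac{u\,\langle(\partial_xh)^2\rangle}{2\delta},\qquad \frac{\Delta\sigma}{\sigma}=-\eta\,\langle(\partial_xh)^2\rangle .
\tag{9}
$$

This is the known small-tilt law [5,6], with the squared tilt replaced by the mean square slope. In the notation of Ref. [2], $\sigma=i\omega_p^2\Pi/4\pi\omega$ with $\Pi=\omega/[(1+\bar\lambda)\omega+i/\tau]$, so that $\tan\varphi=(1+\bar\lambda)\omega\tau$. The resonant part of Eq. (9) near $\Omega$ is then

$$
\Delta\sigma_1=-\frac{\lambda_{ph}\omega_p^2}{4\pi\omega}\,{\rm Im}\,[\Pi^2D],\qquad
\lambda_{ph}=\frac{\omega_p^2}{\Omega^2}\,S\,\langle(\partial_xh)^2\rangle .
\tag{10}
$$

This is Kostur's line shape, with a coupling constant built from independently measurable quantities. For $\omega_p/\Omega=20$ and $S=0.1$, an rms slope of $1^\circ$ gives $\lambda_{ph}\simeq0.012$, the magnitude invoked in Ref. [2].

Equation (10) grows without limit as $\gamma\to0$, and would eventually make the conductivity negative. The full solution is bounded. Choose an angle $0\le\vartheta\le\pi/2$ with $|\theta-\vartheta|\le\pi/2$ and $C\equiv\cos(\alpha-\vartheta)>0$. Let $W=\delta\,\partial_zw_y$, and let $\|W\|^2=\langle\int_h^{h_0}|W|^2dz\rangle$ be the squared norm over the cut layers.

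Set ${\bf v}=\bar{\bf w}$ in Eq. (8), multiply by $e^{-i\vartheta}$ and take the real part. Every term of ${\cal B}$ then contributes a nonnegative amount. Keeping only the part that contains $W$, and using $\delta/\bar\delta=e^{i\alpha}$,

$$
C\|W\|^2\le{\rm Re}\Big[e^{i(\alpha-\vartheta)}\Big\langle\int_h^{h_0}p\,\bar W\,dz\Big\rangle\Big].
$$

Completing the square gives $\|W-e^{i(\alpha-\vartheta)}p/2C\|\le\|p\|/2C$. Since $f({\bf w})=\langle\int_h^{h_0}pW\,dz\rangle$, the Cauchy–Schwarz inequality confines $d$ to a disk:

$$
\Big|\,d-h_0+\frac{e^{i(\alpha-\vartheta)}}{2C}\Big\langle\int_h^{h_0}p^2dz\Big\rangle\Big|\le\frac{\|p\|^2}{2C}.
\tag{11}
$$

Put $K=(1+H/|\delta|)^2$. Because $|p-1|\le H/|\delta|$ and $\langle h_0-h\rangle=h_0$, one has $\|p\|^2\le Kh_0$ and $|\langle\int_h^{h_0}p^2dz\rangle-h_0|\le(K-1)h_0$. Also $|1-e^{i(\alpha-\vartheta)}/2C|=1/2C$. The triangle inequality now gives $|d|\le Kh_0/C$.

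The choice $\vartheta=\alpha$ is allowed when ${\rm Re}\,\eta\ge0$, and $\vartheta=\pi/2$ is allowed whenever $\varphi<\pi/2$. Therefore

$$
|d|\le h_0\Big(1+\frac H{|\delta|}\Big)^2\times
\begin{cases}1, & {\rm Re}\,\eta\ge0,\ \text{which includes the line center},\\ 1/\cos\varphi, & \text{any passive }\epsilon_c .\end{cases}
\tag{12}
$$

The bound does not involve the strength or width of the phonon, or the slopes. For shallow relief, $H\ll|\delta|$, it gives $|\Delta\sigma/\sigma|\le2h_0/|\delta|$ at the line center.

The constant 2 cannot be lowered. Take ridges of any profile, $h=h(x)$, so that ${\bf w}=\hat{\bf y}\,w(x,z)$, and let $|u|\to\infty$ at fixed $\theta$. The positivity noted below Eq. (7) keeps $w$, $\partial_zw$ and $|u|^{1/2}\partial_xw$ bounded in norm. Every weak limit of $w$ is thus independent of $x$. Each plane $z<h_0$ passes through vacuum, where $w=0$, so the limit vanishes for $z<h_0$. Then $f({\bf w})\to0$, and

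$$
d\to h_0,\qquad \sigma+\Delta\sigma\to\sigma\,(1+h_0/\delta)^{-2}.
\tag{13}
$$

A very sharp phonon switches the cut layers off completely.

Between the linear and saturated regimes lies a third one. It is found by expanding Eq. (3) in $h=\sum h_{\bf k}e^{i{\bf k}\cdot{\bf r}}$ at fixed $u$, starting from ${\bf b}^{(0)}=\hat{\bf y}e^{-z/\delta}$. The first-order field equals $\hat{\bf y}h/\delta$ at $z=0$. Its component along ${\bf k}$ decays at the rate $1/\delta$. Its component normal to ${\bf k}$, of weight $k_x^2/k^2$, decays at the rate $(1+uk^2)^{1/2}/\delta$. At second order, the boundary condition and Eq. (4) give

$$
\langle b_y^{(2)}(0)\rangle=-\langle h\,\partial_zb_y^{(1)}(0)\rangle-\frac{\langle h^2\rangle}{2\delta^2},\qquad
d=\delta\langle b^{(2)}_y(0)\rangle-\frac{\langle h^2\rangle}{2\delta}.
$$

Hence

$$
d=\frac1\delta\sum_{{\bf k}\ne0}|h_{\bf k}|^2\,\frac{k_x^2}{k^2}\Big[\sqrt{1+uk^2}-1\Big].
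\tag{14}
$$

The linear law (10) thus needs smooth relief, $|u|k^2\ll1$, where $|u|^{1/2}$ is typically several microns at the line center. For fine relief, $|u|k^2\gg1$, one has instead $d=\eta^{1/2}\sum|h_{\bf k}|^2k_x^2/k$. The notch then grows as $(\Omega/\gamma)^{1/2}$.

The approach to saturation is governed by a positive measure, as in the Bergman–Milton theory of composites [12]. Suppose that Eq. (8) takes the form $(P+\kappa Q)({\bf w},{\bf v})=f({\bf v})$, with $f$ real and with real symmetric forms $P>0$ and $Q\ge0$. The spectral theorem for $Q$ relative to $P$ gives $f({\bf w})=\int d\mu(t)/(1+\kappa t)$, with $\mu\ge0$ supported on $t\ge0$. At $\kappa=0$ one has $f({\bf w})=h_0$, so

$$
d=\int_0^\infty\frac{\kappa t}{1+\kappa t}\,d\mu(t),\qquad \int_0^\infty d\mu=h_0 .
\tag{15}
$$

This applies in two cases. The first is real $\delta$ and any height, with $\kappa=u$.

The second is complex $\delta$ and relief that is shallow and fine, $H\ll|\delta|$ and $L\ll|u|^{1/2}$. When all dimensions of the relief are scaled down together, the term ${\bf w}\cdot{\bf v}$ in Eq. (6) and the difference $p-1$ become of higher order. With ${\bf w}'=\delta\,{\bf w}$, Eq. (8) reduces to

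$$
[\![\partial_z{\bf w}'\cdot\partial_z{\bf v}+\eta\,{\rm rot}\,{\bf w}'\,{\rm rot}\,{\bf v}]\!]=\langle v_y(h_0)\rangle,\qquad d=h_0-\langle w'_y(h_0)\rangle .
$$

At $\eta=0$, $\partial_z{\bf w}'$ equals $\hat{\bf y}$ in the cut layers and vanishes below them, so $d=0$ as required. Thus Eq. (15) holds with $\kappa=\eta$ and a measure that depends on the geometry alone. One measure fixes the line shape of every $LO_c$ phonon at every temperature.

For a sawtooth of period $L$ and slopes $\pm m$, so that $h_0=mL/4$, this line shape has a closed form. The function $\Phi=w'_y+\max(z-h_0,0)$ obeys $\partial_z^2\Phi+\eta\,\partial_x^2\Phi=0$. It vanishes on the surface and tends to $z-d$ at depth. For $\eta>0$, the substitution $X=x/\eta^{1/2}$ gives Laplace's equation for a sawtooth of slope $\xi=m\eta^{1/2}$. This is solved by a Schwarz–Christoffel map, as for viscous flow along riblets [13]:

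$$
X+iz=ih_0+A\int_0^\zeta\Big(-i\tan\frac{\zeta'}2\Big)^{\nu}d\zeta',\qquad \Phi=A\,{\rm Im}\,\zeta,
$$

where ${\rm Im}\,\zeta>0$, $\nu=(2/\pi)\arctan\xi$ and $A=L/(2\pi\eta^{1/2})$. Along the imaginary axis,

$$
d=h_0-A\int_0^\infty\Big[1-\tanh^\nu\frac t2\Big]dt=h_0-A\Big[\psi\Big(\frac{1+\nu}2\Big)-\psi\Big(\frac12\Big)\Big],
$$

with $\psi$ the digamma function. Therefore

$$
\frac d{h_0}=1-\frac2{\pi\xi}\Big[\psi\Big(\frac12+\frac{\arctan\xi}{\pi}\Big)-\psi\Big(\frac12\Big)\Big],\qquad \xi=m\sqrt{\frac{\epsilon_{ab}}{\epsilon_c}} .
\tag{16}
$$

By Eq. (15), $d$ is analytic for ${\rm Re}\,\xi>0$, so Eq. (16) holds for complex $\eta$ as well. For small $\xi$ it gives $d/h_0=-\psi''(\tfrac12)\,\xi/\pi^3\simeq0.543\,\xi$, in agreement with Eq. (14). For large $\xi$ it gives $d/h_0\simeq1-4\ln2/(\pi\xi)$, in agreement with Eq. (13).

These results weaken the requirement on the scattering rate. Since $\arg(\sigma/\delta)=3\varphi/2-\pi/4$, Eq. (5) gives, for $|d|\ll|\delta|$,

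$$
\Delta\sigma_1=-2\Big|\frac{\sigma d}{\delta}\Big|\cos\Big(\frac{3\varphi}2-\frac\pi4+\chi\Big),\qquad \chi=\arg d .
\tag{17}
$$

In each regime above $\chi\ge0$, and there is a notch when $3\varphi/2+\chi<3\pi/4$. At the line center, Eq. (9) gives $\chi=\pi/4+\varphi/2$, and the fine-relief limit of Eq. (14) gives $\chi=\varphi/2$. For shallow fine relief of any shape with $\partial_xh\not\equiv0$, the integrand of Eq. (15) has its argument between $0$ and $\varphi$, so $0\le\chi\le\varphi$. With $\tau^*=(1+\bar\lambda)\tau$ and $\tan\varphi=\Omega\tau^*$, the outcome is as follows.

| Regime | Relative size at the line center | A notch is present if |
|---|---|---|
| Smooth and weak (the law of Ref. [2]) | $\propto\Omega/\gamma$ | $\Omega\tau^*<1$ |
| Fine and weak | $\propto(\Omega/\gamma)^{1/2}$ | $\Omega\tau^*<1+\sqrt2$ |
| Shallow and fine, any shape and strength | at most $2h_0/\lvert\delta\rvert$ | $\Omega\tau^*<\tan(3\pi/10)\simeq1.38$ |
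| Saturated shallow ridges | $2h_0/\lvert\delta\rvert$ | $\tau^*$ is finite |

The condition in the last row holds for ridges of any height. With $\delta=\delta'+i\delta''$, the real part of $\sigma$ is proportional to $\delta'\delta''/(\delta'^2+\delta''^2)^2$. This decreases with $\delta'$ when $\delta'\ge\delta''>0$, and Eq. (13) replaces $\delta'$ by $\delta'+h_0$. For $\Omega=500\ {\rm cm}^{-1}$, the second row lowers the required rate $1/\tau^*$ from $500$ to about $210\ {\rm cm}^{-1}$.

As an estimate, take $\Omega=500\ {\rm cm}^{-1}$, $\Omega/\gamma=30$, $S=0.1$ and a real $\sigma=1000\ {\rm S/cm}$. Then $|\delta|\simeq0.29\ \mu$m, $|u|^{1/2}\simeq5.5\ \mu$m and $\eta\simeq360$. A sawtooth with $L=2\ \mu$m and $3^\circ$ slopes has $h_0\simeq26$ nm and $\xi\simeq1$. Equation (16) gives $d\simeq(2\ln2/\pi)h_0$, a notch of about 6% in $\sigma_1$. The saturated value is about 13%, whereas the linear law would predict 100%. The expansion parameters $s$, $|\epsilon_{ab}\epsilon_c|^{-1/2}$ and $H/|\delta|$ lie between about 0.1 and 0.2 in this example.

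The superconducting state needs no separate calculation, because Eqs. (8) and (12) use only the measured $\sigma(\omega)$ and $\epsilon_c(\omega)$. They apply also to a phonon near the gap edge, the case left open in Ref. [2]. When the in-plane loss is negligible, $\delta$ is real and Eq. (15) holds for any height. By Eq. (9), the first moment of $\mu$ is $\langle(\partial_xh)^2\rangle/2\delta$. The maximum of ${\rm Im}\,[ut/(1+ut)]$ over $t$ is $\tfrac12\tan(\theta/2)$. For $0<\theta<\pi$ and any relief that depends on $x$, it follows that

$$
0<1-R\le2k_0h_0\tan(\theta/2).
\tag{18}
$$

The phonon thus survives as a dip in reflectance, no deeper than $2k_0h_0$ at the line center. Since the background $\sigma_1$ is now zero, it appears as a peak in the apparent conductivity. The same formulas describe the Josephson plasma resonance, which is another zero of $\epsilon_c$.

In conclusion, relief on an $a$-$b$ face couples the in-plane current to the $LO_c$ phonons, while the same relief on an $a$-$c$ face does not. The theory supplies the coupling constant of the Fano formula and sums that formula to all orders. It bounds the notch sharply, relaxes the condition on the scattering rate and covers the superconducting state. Unlike oblique incidence or miscut, a two-dimensional relief cannot be made harmless by a choice of polarization.

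The results hold for a local dielectric tensor and to leading order in the small parameters stated above. They do not establish that relief, rather than oblique incidence, caused the notches in the particular samples of Ref. [1]. That can be tested. Equation (12) turns a measured notch into a minimum height of the relief, Eq. (14) predicts the line shape from a topographic scan, and parallel ridges must give no notch when ${\bf E}$ lies along them.

---

[1] M. Reedyk and T. Timusk, Phys. Rev. Lett. **69**, 2705 (1992).

[2] V. N. Kostur, arXiv:cond-mat/9507142 (1995).

[3] U. Fano, Phys. Rev. **124**, 1866 (1961).

[4] D. van der Marel, J. H. Kim, and B. J. Feenstra, Phys. Rev. Lett. **71**, 2676 (1993); see also the reply by M. Reedyk, T. Timusk, and D. Basov, *ibid.* **71**, 2677 (1993).

[5] A. Pimenov, A. V. Pronin, A. Loidl, A. Tsukada, and M. Naito, Phys. Rev. B **66**, 212508 (2002).

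[6] M. Ortolani, P. Calvani, S. Lupi, P. Maselli, M. Fujita, and K. Yamada, arXiv:cond-mat/0407433 (2004).

[7] N. Sellati, J. Fiore, C. Castellani, and L. Benfatto, arXiv:2404.10519 (2024).

[8] S. Tajima *et al.*, Phys. Rev. B **71**, 094508 (2005).

[9] S. P. Morgan, J. Appl. Phys. **20**, 352 (1949).

[10] A. M. Dykhne and I. M. Kaganova, arXiv:cond-mat/0111428 (2001).

[11] D. M. Broun and W. A. Huttema, arXiv:0810.2342 (2008).

[12] D. J. Bergman, Phys. Rep. **43**, 377 (1978); G. W. Milton, J. Appl. Phys. **52**, 5286 (1981).

[13] D. W. Bechert and M. Bartenwerfer, J. Fluid Mech. **206**, 105 (1989).
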